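\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Var}{Var}

\title{Beyond the Kantorovich Rule: A Classification of
Compositional Distances for Probabilistic Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In quantitative algebra, a distance on probability distributions can be specified by a rule that bounds the distance between two probabilistic choices in terms of their weights and of the distances between corresponding branches. We determine all such rules that are coherent (the bound does not depend on bracketing) and intrinsic (the bound is realised by small steps), without assuming smoothness, homogeneity or symmetry. Apart from the zero distance, they axiomatise exactly four families: the Wasserstein distances, the branched transport distances, the spherical Hellinger--Kantorovich distances, and the multiplicative Kantorovich distances of differential privacy. Moreover, every coherent rule agrees to first order with exactly one rule in our list.
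\end{abstract}

\section{Introduction}

Quantitative algebra \cite{MPP16} refines equational reasoning about programs with judgments $s=_a t$, stating that the distance from $s$ to $t$ is at most $a$. Its central example is probabilistic choice. Write $\bar p=1-p$. The operations $+_p$, for $p\in(0,1)$, obey the equations of \emph{convex algebras}
\[
E=\begin{Bmatrix}x+_px=x,\quad x+_py=y+_{\bar p}x,\\[2pt]
(x+_qy)+_pz=x+_{pq}\big(y+_{p\bar q/(1-pq)}z\big)\end{Bmatrix},
\]
whose free models are the sets $\mD X$ of finitely supported distributions. If we add the \emph{Kantorovich rule}
\[
\{x=_a x',\ y=_b y'\}\vdash x+_py=_{pa+\bar pb}x'+_py',
\]
then the free model on a metric space carries the Kantorovich distance. The bound $(pa^r+\bar pb^r)^{1/r}$ gives the Wasserstein distance $W_r$ instead \cite{MPP16,MPP18}.

Mio, Sarkis and Vignudelli \cite{MSV22} widened the framework to generalised metrics and to operations that are nonexpansive only up to a lifting, and used it to axiomatise the \L ukaszyk--Karmowski distance. They asked which monads arise from quantitative theories. They also proposed lifting the whole signature functor, which allows different operations to be compared, and called for more examples. Two later results bear on their question.

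\medskip\noindent
\textbf{Theorem (\cite{MSV24}).} Every lifting of a finitary monad on sets to fuzzy relations has a presentation by equations and quantitative equations.

\medskip\noindent
\textbf{Theorem (\cite{Ada26}).} The monads on metric spaces presented by nonexpansive finitary operations and unconditional quantitative equations are the weighted colimits of strongly finitary monads.

\medskip
Neither result says what the possible distances on distributions are. The first shows that having some presentation is no restriction on a lifting. What makes the Kantorovich rule useful is more specific: it computes a bound by induction on terms, and nothing is lost by choosing one way of writing a term over another. This paper determines which other distances admit such a rule.

\subsection{Beyond the Kantorovich Rule}

We consider rules of the form
\begin{equation}\label{eq:rule}
\{x=_a x',\ y=_b y'\}\vdash x+_py=_{F(p,q;a,b)}x'+_qy'.
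\end{equation}
The weights $p$ and $q$ may differ, and the value $F=\infty$ means that nothing is asserted. The function $F$ must itself behave like a distance, possibly an asymmetric one, and must make $+_p$ nonexpansive in each argument separately (Definition \ref{def:rule}).

\paragraph{First condition: coherence.} A choice among several branches can be ordered and bracketed in many ways, and \eqref{eq:rule} gives a bound for each. The rule is \emph{coherent} if these bounds agree. This is necessary if induction on terms is always to give the best derivable bound. It also has a semantic source: a lifting of the distribution monad for which conditioning is nonexpansive obeys a coherent rule (Lemma \ref{lem:conditioning}).

\paragraph{Second condition: small steps.} The rule is \emph{intrinsic} if each of its instances follows, by the triangle inequality and passage to the limit, from instances with arbitrarily small bounds. This is the condition defining length spaces.

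\medskip\noindent
\textbf{Main Theorem.} \emph{The coherent intrinsic rules are exactly the following, where $\cs t=\cos\min\{t,\pi\}$:}
\begin{align*}
B_{r,\beta}&=\norm{(p^\beta a,\ \bar p^{\,\beta}b)}_r\ \text{ if }p=q,\quad \infty\ \text{ otherwise}
&&(1\le r\le\infty,\ \beta\ge0),\\
S_\kappa&=\kappa\arccos\big(\sqrt{pq}\,\cs(a/\kappa)+\sqrt{\bar p\bar q}\,\cs(b/\kappa)\big)
&&(\kappa>0),\\
M_\lambda&=\max\{a+\lambda\log(q/p),\ b+\lambda\log(\bar q/\bar p)\}
&&(\lambda\neq0).
\end{align*}
\emph{Every coherent rule agrees to first order with exactly one of these, and is bounded above by it. The free algebras are the sets $\mD X$ with the following distances.}
\begin{center}
\begin{tabular}{ll}
\hline
Rule & Distance on $\mD X$\\
\hline
$B_{r,\beta}$, $\beta=1/r$ & Wasserstein\\
$B_{r,\beta}$, $\beta<1/r$ & branched transport (an $\ell_r$ variant if $r>1$)\\
$S_\kappa$ & spherical Hellinger--Kantorovich\\
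$M_\lambda$ & directed multiplicative Kantorovich\\
$B_{r,\beta}$, $\beta>1/r$ & zero\\
\hline
\end{tabular}
\end{center}

The three middle families were found independently of each other, in network design \cite{Gil67,Xia03}, in unbalanced optimal transport \cite{LMS18,CPSV18,LM19} and in differential privacy \cite{CGPX14}. To our knowledge their axiomatisations are new. Each corresponds to one of the generalisations developed or proposed in \cite{MSV22}. Giving up nonexpansiveness for the product metric adds branched transport. Comparing different operations adds Hellinger--Kantorovich. Giving up symmetry as well adds the privacy distance. The theorem says that, under the two conditions, nothing else is added.

Characterisations by grouping axioms have a long history \cite{Lei21}. For fixed weights our argument reduces to a theorem of Bohnenblust \cite{Boh40}, so the main work concerns moving weights. The nearest results there are \v Cencov's characterisation of the Fisher metric among Riemannian metrics \cite{Cen82}, the description of additive monotone divergences as mixtures of R\'enyi divergences \cite{MPST21}, and Stadje's derivation of the variance from an additive recursion \cite{Sta18}. These assume a quadratic or additive form, which we have to derive, and they involve no distance on the sample space.

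Within quantitative algebra, Mio \cite{Mio25} builds rules with $p=q$ from convex algebra structures on $[0,1]$, and Lemma \ref{lem:onestep} is a version of his coupling formula for moving weights. Sarkis and Zanasi \cite{SZ26} axiomatise each R\'enyi divergence on finite sets by its chain rule. After a change of scale, the chain rules of orders $\frac12$ and $\infty$ correspond to $S_\kappa$ and $M_\lambda$. Both works start from a given rule, whereas here the rule is the unknown.

\subsection{Outline and Main Results}

Section \ref{sec:background} fixes notation and states two classical results. Section \ref{sec:rules} defines rules and their algebras. Section \ref{sec:classification} proves the classification (Theorem \ref{thm:main}). The idea is that coherence forces a data processing inequality, which in turn forces differentiability in the weights. The derivative measures the spread of a real random variable, and only the standard deviation and the two one-sided ranges are compatible with coherence. Section \ref{sec:examples} computes the free algebras (Theorems \ref{thm:branched}--\ref{thm:mult}). Two proofs from Section \ref{sec:rules} are in the appendix.

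\section{Background}\label{sec:background}

Known facts and their immediate consequences are labelled as propositions.

\subsection{Spaces and Distributions}

\begin{definition}[Space]
A \emph{distance} on a set $X$ is a map $d:X\times X\to[0,\infty)$ with $d(x,x)=0$ and $d(x,z)\le d(x,y)+d(y,z)$. We call $(X,d)$ a \emph{space}. A map between spaces is \emph{nonexpansive} if it does not increase distances.
\end{definition}

These are the pseudoquasimetric spaces of \cite{MSV22}, except that distances are not bounded by $1$.

A \emph{convex algebra} is a model of $E$. The set $\mD X$, with $\mu+_p\nu=p\mu+\bar p\nu$, is the free convex algebra on $X$, and $x\in X$ is represented by the Dirac distribution $\delta_x$. This makes $\mD$ a monad. A \emph{lifting} of the monad assigns to each distance on $X$ a distance on $\mD X$, in such a way that the unit, the multiplication, and $\mD f$ for nonexpansive $f$, are nonexpansive.

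We write $\Delta_n$ for the set of probability vectors with $n$ strictly positive entries. The $\ell_r$ norm is $\norm{\cdot}_r$, the maximum norm is $\norm{\cdot}$, and $1/\infty=0$.

\subsection{Sums and Joins}

\begin{proposition}[Bohnenblust \cite{Boh40}]\label{prop:bohnenblust}
Let $h:[0,\infty)^2\to[0,\infty)$ be commutative, associative and nondecreasing, with $h(ta,tb)=t\,h(a,b)$ for $t\ge0$ and $h(1,0)=1$. Then $h(a,b)=(a^r+b^r)^{1/r}$ for some $r\in(0,\infty)$, or $h=\max$.
\end{proposition}

\begin{proposition}[Spherical join {\cite[I.5.13--15]{BH99}}]\label{prop:join}
The formula
\[
\arccos\big(\sqrt{pq}\,\cs|x-x'|+\sqrt{\bar p\bar q}\,\cs|y-y'|\big)
\]
for the distance between $(p,x,y)$ and $(q,x',y')$ defines a metric on $(0,1)\times\R\times\R$.
\end{proposition}

\section{Rules for Probabilistic Choice}\label{sec:rules}

\subsection{Rules and Their Algebras}

\begin{definition}[Rule]\label{def:rule}
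A \emph{rule} is a map $F:(0,1)^2\times[0,\infty]^2\to[0,\infty]$ such that:
\begin{itemize}
\item[(R1)] $F(p,q;a,b)$ is nondecreasing in $a$ and $b$, and is zero exactly when $p=q$ and $a=b=0$;
\item[(R2)] $F(p,s;a+a',b+b')\le F(p,q;a,b)+F(q,s;a',b')$;
\item[(R3)] $F(p,p;a,b)\le a+b$.
\end{itemize}
An \emph{$F$--algebra} is a convex algebra with a distance $d$ satisfying
\[
d(x+_py,\ x'+_qy')\le F\big(p,q;d(x,x'),d(y,y')\big).
\]
\end{definition}

Infinite arguments serve only to nest $F$ inside itself. A rule specified for finite $a,b$ is extended by the value $\infty$, and all equalities and inequalities between rules refer to finite $a,b$.

Conditions (R1) and (R2) make $F$ a lifting of the signature functor $X\mapsto(0,1)\times X\times X$, with possibly infinite distances. If $F=\infty$ whenever $p\ne q$, it amounts to one lifting per operation, as in \cite{MSV22}. No regularity in $p$ and $q$ is assumed.

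\begin{proposition}\label{prop:free}
Let $F$ be a rule and $(X,d)$ a space. Call a distance on $\mD X$ \emph{admissible} if it makes $\mD X$ an $F$--algebra and $x\mapsto\delta_x$ nonexpansive. There is a largest admissible distance $d_F$, and $(\mD X,d_F)$ is the free $F$--algebra on $(X,d)$. In particular $d\mapsto d_F$ is a lifting of the monad $\mD$.
\end{proposition}
\begin{proof}
The zero distance is admissible. Writing $\mu$ and $\nu$ with the common weights $\mu(x)\nu(y)$ and using (R3), we see that every admissible distance from $\mu$ to $\nu$ is at most the sum of $d(x,y)$ over $\supp\mu\times\supp\nu$. So the pointwise supremum $d_F$ is finite, and it is admissible because $F$ is nondecreasing. A nonexpansive map from $X$ to an $F$--algebra $A$ has a unique homomorphic extension to $\mD X$. The distance of $A$ pulls back along it to an admissible distance, so the extension is nonexpansive for $d_F$.
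\end{proof}

\subsection{Coherent and Intrinsic Rules}

\begin{definition}[Coherent rule]
A rule $F$ is \emph{coherent} if the following operation on $(0,\infty)^2\times[0,\infty]$ is commutative and associative:
\[
(p,q,a)\oplus(p',q',a')=\Big(p+p',\ q+q',\ F\big(\tfrac{p}{p+p'},\tfrac{q}{q+q'};a,a'\big)\Big).
\]
\end{definition}

A triple records the weight of a branch in the left term, its weight in the right term, and a bound on the distance between the two branches. For $\vec p,\vec q\in\Delta_n$, let $F(\vec p,\vec q;\vec a)$ be the last coordinate of $\bigoplus_i(p_i,q_i,a_i)$. It is invariant under permuting the indices. Suppose the indices are partitioned into blocks $I_j$, with total weights $P_j$ under $\vec p$ and $Q_j$ under $\vec q$. Then coherence gives the \emph{chain rule}
\begin{equation}\label{eq:chain}
F(\vec p,\vec q;\vec a)=F(\vec P,\vec Q;\vec b),\qquad
b_j=F\big(\vec p|_{I_j}/P_j,\ \vec q|_{I_j}/Q_j;\ \vec a|_{I_j}\big).
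\end{equation}
The $n$--ary versions of (R1)--(R3) follow by induction on $n$. Together they imply, for finite $\vec a$ and $\vec b$,
\begin{equation}\label{eq:lip}
F(\vec p,\vec q;\vec a)\le F(\vec p,\vec q;\vec b)+\textstyle\sum_i|a_i-b_i|.
\end{equation}

Coherent rules also arise when no syntactic format is assumed. The next lemma concerns the conditioning map that Jacobs \cite{Jac17} calls hyper normalisation. On sets, its connection with associativity is due to Garner \cite{Gar18}. Here $X\sqcup Y$ is the disjoint union, with infinite distances between the summands.

\begin{lemma}\label{lem:conditioning}
Let $L$ be a lifting of the monad $\mD$ to extended metric spaces that preserves isometric embeddings and makes every map $\mu\mapsto\mu+_p\nu$ nonexpansive. Suppose that conditioning,
\[
\mu+_p\nu\ \mapsto\ \delta_\mu+_p\delta_\nu\qquad(\mu\in\mD X,\ \nu\in\mD Y,\ 0<p<1),
\]
is always nonexpansive from its domain in $L(X\sqcup Y)$ to $L(LX\sqcup LY)$. Then there is a coherent rule $F$ such that, in $L(X\sqcup Y)$,
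\[
d(\mu+_p\nu,\ \mu'+_q\nu')=F\big(p,q;d(\mu,\mu'),d(\nu,\nu')\big)
\]
for $\mu,\mu'\in\mD X$ and $\nu,\nu'\in\mD Y$. The inequality $\le$ holds in every $LX$.
\end{lemma}

\begin{definition}[Intrinsic rule]
Let $a,b$ be finite. A \emph{subdivision} of $(p,q;a,b)$ is a sequence of \emph{steps} $(p_{k-1},p_k;a_k,b_k)$, $1\le k\le K$, with $p_0=p$, $p_K=q$, $a_k,b_k\ge0$, $\sum a_k=a$ and $\sum b_k=b$. Its \emph{length} is the sum of the values of $F$ on the steps, and its \emph{mesh} is their maximum. The rule $F$ is \emph{intrinsic} if, whenever $F(p,q;a,b)<\infty$ and $\eps>0$, there is a subdivision of mesh at most $\eps$ and length at most $F(p,q;a,b)+\eps$.
\end{definition}

\begin{example}
Neither condition implies the other. Let $F=\infty$ for $p\neq q$.
\begin{enumerate}
\item The rule $F(p,p;a,b)=p\min\{a,1\}+\bar p\min\{b,1\}$ is coherent. It is not intrinsic, since small steps yield only the Kantorovich bound.
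\item The rule $F(p,p;a,b)=\frac12(pa+\bar pb)+\frac12\max\{a,b\}$ is intrinsic. It is not coherent: for weights $(\frac14,\frac14,\frac12)$ and distances $(1,0,0)$, the two bracketings give $\frac9{16}$ and $\frac{10}{16}$.
\end{enumerate}
\end{example}

\subsection{The Standard Rules}

We call the maps $B_{r,\beta}$, $S_\kappa$ and $M_\lambda$ of the Main Theorem \emph{standard}. The \emph{size} of a step $(p,q;a,b)$ is $|p-q|+a+b$.

\begin{lemma}\label{lem:standard}
Each standard $G$ is a coherent intrinsic rule. Moreover, if $G(p,q;a,b)<\infty$ and $\eps>0$, there is a sequence of subdivisions of $G$--length at most $G(p,q;a,b)+\eps$ in which the weights stay in a compact subset of $(0,1)$, the total size is bounded, and the largest size of a step tends to $0$.
\end{lemma}

\begin{definition}[Tangent]
The \emph{tangent} of a rule $F$, for $u\in\R$ and finite $a,b$, is the following limit in $[0,\infty]$, if it exists:
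\[
\partial F(p;u,a,b)=\lim_{t\downarrow0}F(p,p+tu;ta,tb)/t.
\]
\end{definition}

The tangent of $B_{r,\beta}$ is $\norm{(p^\beta a,\bar p^{\,\beta}b)}_r$ for $u=0$, and $\infty$ otherwise. The other standard rules have tangents
\[
\partial S_\kappa=\Big(\frac{\kappa^2u^2}{4p\bar p}+pa^2+\bar pb^2\Big)^{1/2},\qquad
\partial M_\lambda=\max\Big\{a+\frac{\lambda u}{p},\ b-\frac{\lambda u}{\bar p}\Big\}.
\]
Hence distinct standard rules have distinct tangents.

\section{The Classification Theorem}\label{sec:classification}

\begin{theorem}\label{thm:main}
Let $F$ be a coherent rule. Then $\partial F$ exists everywhere, and $\partial F=\partial F^*$ for exactly one standard rule $F^*$. Furthermore $F\le F^*$, with equality if and only if $F$ is intrinsic.
\end{theorem}

Throughout this section $F$ is a fixed coherent rule. We analyse it with fixed weights in Subsection \ref{sub:fixed} and with moving weights in Subsections \ref{sub:moving} and \ref{sub:spread}. The theorem is proved in Subsection \ref{sub:proof}.

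\subsection{Fixed Weights}\label{sub:fixed}

\begin{lemma}\label{lem:fixed}
There are $r\in[1,\infty]$ and $\beta\ge0$ such that, for all $\vec p\in\Delta_n$ and finite $\vec a$,
\[
\lim_{t\downarrow0}\frac{F(\vec p,\vec p;t\vec a)}{t}
=\sup_{t>0}\frac{F(\vec p,\vec p;t\vec a)}{t}
=\norm{(p_i^\beta a_i)_i}_r.
\]
\end{lemma}
\begin{proof}
The function $g(t)=F(\vec p,\vec p;t\vec a)$ is nondecreasing, subadditive and at most $t\sum a_i$. From $g(s)\le\lceil s/t\rceil g(t)$ we get $g(s)/s\le\liminf_{t\downarrow0}g(t)/t$. So the limit exists and equals the supremum. Call it $N(\vec p;\vec a)$. As a function of $\vec a$ it is positively homogeneous, nondecreasing, subadditive, and positive for $\vec a\ne0$. By \eqref{eq:lip}, it inherits the chain rule.

Let $\theta(p)=N(p,\bar p;1,0)\in(0,1]$. Grouping $N(pq,p\bar q,\bar p;1,0,0)$ in two ways gives $\theta(pq)=\theta(p)\theta(q)$. Thus $-\log\theta(e^{-t})$ is additive and nonnegative in $t>0$, hence linear. So $\theta(p)=p^\beta$ for some $\beta\ge0$.

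By homogeneity, $\widetilde N(\vec p;\vec a)=N(\vec p;(p_i^{-\beta}a_i)_i)$ also satisfies the chain rule. Put $h_p(a,b)=\widetilde N(p,\bar p;a,b)$, so that $h_p(a,0)=a$. Grouping $\widetilde N(p_1,p_2,p_3;a,b,0)$ in two ways gives $h_{p_1/(p_1+p_2)}=h_{p_1}$. Therefore $h_p$ does not depend on $p$, and it is commutative and associative. By Proposition \ref{prop:bohnenblust} it is an $\ell_r$ sum, and subadditivity forces $r\ge1$. The chain rule extends the formula to all $n$.
\end{proof}

\subsection{Moving Weights}\label{sub:moving}

Let $D(\vec p,\vec q)=F(\vec p,\vec q;\vec0)$. This map satisfies the triangle inequality on each $\Delta_n$, and $D(\vec p,\vec q)\le F(\vec p,\vec q;\vec a)$. We identify $\Delta_2$ with $(0,1)$. A \emph{channel} is an affine map between closed simplices that sends some, equivalently every, interior point to an interior point.

\begin{lemma}\label{lem:dpi}
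The following hold.
\begin{enumerate}
\item For every channel $T$, we have $D(T\vec p,T\vec q)\le D(\vec p,\vec q)$.
\item Let $p\neq q$ in $(0,1)$, and let $\vec x\ne\vec y$ in $\Delta_n$ have all entries at least $\rho>0$. Then
\[
D(\vec x,\vec y)\le\Big\lceil\frac{\norm{\vec y-\vec x}}{\rho\,|p-q|}\Big\rceil D(p,q).
\]
\item There is $c_0>0$ such that $D(\vec x,\vec y)\ge c_0\norm{\vec y-\vec x}$ on every $\Delta_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $(T_{ij})$ be the stochastic matrix of $T$. Combine the triples $(p_iT_{ij},q_iT_{ij},0)$ with $T_{ij}>0$. If we group by $i$, the two conditional weight vectors agree in each block, so the result is $D(\vec p,\vec q)$. If we group by $j$, the result has the form $F(T\vec p,T\vec q;\vec b)$, which is at least $D(T\vec p,T\vec q)$.

(2) Cut the segment from $\vec x$ to $\vec y$ into the stated number of equal pieces. A piece from $\vec z$ to $\vec z+\vec u$ has $\norm{\vec u}\le\rho|p-q|$. Hence $s\mapsto\vec z+\frac{s-p}{q-p}\vec u$ is a channel on $[0,1]$. It sends $p$ to $\vec z$ and $q$ to $\vec z+\vec u$. Apply (1) and the triangle inequality.

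(3) By (2) with $\rho=\frac14$, we have $D(\frac14,\frac34)\le3D(p,q)/|p-q|$. The left side is positive by (R1), which settles $n=2$. For larger $n$, apply (1) to the channels $\vec x\mapsto(x_i,1-x_i)$.
\end{proof}

\begin{definition}[Flexible and rigid rules]
The rule $F$ is \emph{flexible} if there are $C<\infty$ and pairs $p_k\ne q_k$ with $|p_k-q_k|\to0$ and $D(p_k,q_k)\le C|p_k-q_k|$. Otherwise it is \emph{rigid}, which means that $D(p,q)/|p-q|\to\infty$ uniformly as $|p-q|\to0$.
\end{definition}

If $F$ is flexible, Lemma \ref{lem:dpi}(2) applied to $(p_k,q_k)$ gives in the limit
\begin{equation}\label{eq:upper}
D(\vec x,\vec y)\le C\norm{\vec y-\vec x}/\rho
\end{equation}
whenever all entries are at least $\rho$. By \eqref{eq:lip}, $F$ is then finite on finite arguments.

\begin{lemma}\label{lem:diff}
Let $F$ be flexible and $\vec m\in\Delta_n$. There is a positively homogeneous function $\sigma_{\vec m}$ on vectors with sum zero such that
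\[
D(\vec x,\vec y)=\sigma_{\vec m}(\vec y-\vec x)+o(\norm{\vec y-\vec x})\qquad\text{as }\vec x,\vec y\to\vec m.
\]
\end{lemma}
\begin{proof}
Fix $\vec u$ with sum zero. Let $\sigma_{\vec m}(\vec u)$ be the lower limit of $D(\vec x,\vec x+t\vec u)/t$ as $\vec x\to\vec m$ and $t\downarrow0$. It is finite by \eqref{eq:upper}, and positively homogeneous in $\vec u$.

Fix $\eta\in(0,1)$. Choose a compact convex neighbourhood $U\subseteq\Delta_n$ of $\vec m$ such that $z_i>(1-\eta)x_i$ for all $\vec x,\vec z\in U$ and all $i$. For such points, $\vec y\mapsto\vec z+(1-\eta)(\vec y-\vec x)$ is a channel, so
\[
D\big(\vec z,\vec z+(1-\eta)t\vec u\big)\le D(\vec x,\vec x+t\vec u).
\]
Now let $\vec z$ and $\vec z+s\vec u$ lie in $U$, with $s>0$. Cut the segment between them into pieces with increment $(1-\eta)t\vec u$ and one shorter remainder. Bounding the remainder by \eqref{eq:upper}, we obtain
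\[
D(\vec z,\vec z+s\vec u)\le\frac{s}{1-\eta}\cdot\frac{D(\vec x,\vec x+t\vec u)}{t}+O(t).
\]
Let $(\vec x,t)$ run through a sequence attaining the lower limit. This gives $D(\vec z,\vec z+s\vec u)/s\le\sigma_{\vec m}(\vec u)/(1-\eta)$. Since $\eta$ is arbitrary, the lower limit is a limit.

By \eqref{eq:upper} and the triangle inequality, the functions $\vec u\mapsto D(\vec x,\vec x+t\vec u)/t$ on the unit sphere have a common Lipschitz constant for $(\vec x,t)$ near $(\vec m,0)$. So they converge uniformly, which is the claim.
\end{proof}

\subsection{Measures of Spread}\label{sub:spread}

In this subsection $F$ is flexible. For $\xi=\sum_im_i\delta_{w_i}\in\mD\R$ with mean $\mathbb E\xi$, define
\[
\sigma(\xi)=\sigma_{\vec m}\big((m_i(w_i-\mathbb E\xi))_i\big).
\]
This depends only on $\xi$. Indeed, by \eqref{eq:chain}, merging indices with equal $w_i$ does not change the value of $D$ from $\vec m$ to $(m_i(1+t(w_i-\mathbb E\xi)))_i$. Conversely, $\sigma$ determines every $\sigma_{\vec m}$.

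\begin{lemma}\label{lem:spread}
With $r$ as in Lemma \ref{lem:fixed}, the following hold.
\begin{itemize}
\item[\textup{(S1)}] $\sigma$ is invariant under translations, is multiplied by $t$ under dilation by $t>0$, and vanishes exactly on Dirac distributions.
\item[\textup{(S2)}] $\sigma(\xi+_p\zeta)$ is determined by $p$, $\mathbb E\xi$, $\mathbb E\zeta$, $\sigma(\xi)$ and $\sigma(\zeta)$.
\item[\textup{(S3)}] If $\mathbb E\xi=\mathbb E\zeta$, then $\sigma(\xi+_p\zeta)=\norm{(p^{1/r}\sigma(\xi),\ \bar p^{\,1/r}\sigma(\zeta))}_r$.
\end{itemize}
\end{lemma}
\begin{proof}
(S1) follows from the definition and Lemma \ref{lem:dpi}(3). For the rest, translate so that $\xi+_p\zeta$ has mean zero, and list the atoms of $\xi$ and $\zeta$ in two separate blocks. Multiply the weight of each atom $w$ by $1+tw$. The first block then has weight $p(1+t\,\mathbb E\xi)$, and its conditional weights are multiplied by
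\[
\frac{1+tw}{1+t\,\mathbb E\xi}=1+\frac{t}{1+t\,\mathbb E\xi}\,(w-\mathbb E\xi).
\]
So the value of $D$ inside this block is $t\sigma(\xi)+o(t)$, and similarly for $\zeta$. By \eqref{eq:chain} and \eqref{eq:lip},
\[
\sigma(\xi+_p\zeta)=\lim_{t\downarrow0}F\big(p,p+tu;t\sigma(\xi),t\sigma(\zeta)\big)/t,
\qquad u=p\bar p\,(\mathbb E\xi-\mathbb E\zeta).
\]
This proves (S2). If $u=0$, Lemma \ref{lem:fixed} evaluates the limit as $\norm{(p^\beta\sigma(\xi),\bar p^{\,\beta}\sigma(\zeta))}_r$. Taking $p=\frac12$ and $\xi=\zeta$ not Dirac shows that $\beta=1/r$, which proves (S3).
\end{proof}

Let $Z\subseteq\mD\R$ be the set of distributions of mean zero.

\begin{lemma}\label{lem:three}
One of the following holds:
\begin{enumerate}
\item for some $\kappa>0$, $\sigma(\xi)=\frac\kappa2\sqrt{\Var\xi}$ for all $\xi\in Z$;
\item for some $\lambda\ne0$, $\sigma(\xi)=\max_{w\in\supp\xi}\lambda w$ for all $\xi\in Z$.
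\end{enumerate}
\end{lemma}
\begin{proof}
For $\xi\in Z$ and $c\in\R$, put
\[
\xi^c=\tfrac12\sum_w\xi(w)\,\delta_{c+w}+\tfrac12\,\delta_{-c}\ \in Z.
\]
By (S1) and (S2), $\sigma(\xi^c)$ depends only on $c$ and $\sigma(\xi)$.

\emph{Case $r<\infty$.} By (S3), $V=\sigma^r$ is affine on $Z$. As all members of $Z$ have total mass one, $V$ extends to a linear functional on their span, and then to one on all finitely supported signed measures. So there is $\psi:\R\to\R$ with $V(\xi)=\sum_w\xi(w)\psi(w)$ on $Z$. By (S1), $\psi(0)=0$ and
\begin{equation}\label{eq:even}
\psi(t)+\psi(-t)=k|t|^r\qquad\text{for some }k>0.
\end{equation}
For fixed $c$ we have $V(\xi^c)=g(V(\xi))$ for some function $g$. The maps $V$ and $\xi\mapsto\xi^c$ are affine and $V$ is onto $[0,\infty)$, so $g$ is affine. Subtracting the instance $\xi=\delta_0$, we find a number $A(c)$ with
\begin{equation}\label{eq:shift}
\sum_w\xi(w)\psi(c+w)-\psi(c)=A(c)V(\xi)\qquad(\xi\in Z).
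\end{equation}
For $\xi=\frac12\delta_t+\frac12\delta_{-t}$ this reads
\begin{equation}\label{eq:second}
\psi(c+t)+\psi(c-t)-2\psi(c)=A(c)\,k|t|^r.
\end{equation}
Adding the instances for $c$ and $-c$ and using \eqref{eq:even} gives
\[
|c+t|^r+|c-t|^r-2|c|^r=\big(A(c)+A(-c)\big)|t|^r.
\]
Letting $t\to\infty$ shows $A(c)+A(-c)=2$. Then $c=t=1$ gives $2^r=4$, so $r=2$.

A function whose integral against every $\xi\in Z$ vanishes is linear, as one sees from distributions with at most two atoms. So \eqref{eq:shift} says that $\psi(c+\cdot)$ equals $A(c)\psi$ modulo affine functions. By \eqref{eq:even}, $\psi$ is not affine. Translating by $c$ and then by $-c$ therefore gives $A(c)A(-c)=1$. Since the sum of these two numbers is $2$, we have $A(c)=1$.

Let $\chi(w)=\psi(w)-kw^2/2$. Equation \eqref{eq:second} with $c=t$ now gives $\chi(2t)=2\chi(t)$. Consider the identity
\[
V(\xi)-\tfrac k2\Var\xi=\sum_w\xi(w)\chi(w)\qquad(\xi\in Z).
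\]
Dilating $\xi$ by $2$ multiplies the left side by $4$ and the right side by $2$. So both sides vanish, and (1) holds.

\emph{Case $r=\infty$.} Now $\sigma(\xi+_p\zeta)=\max\{\sigma(\xi),\sigma(\zeta)\}$ on $Z$. Let
\[
\varphi(w)=\inf\{\sigma(\zeta)\mid\zeta\in Z,\ w\in\supp\zeta\}.
\]
We claim that $\sigma(\xi)=\max_{w\in\supp\xi}\varphi(w)$. The inequality $\ge$ is clear. Conversely, choose for each $w\in\supp\xi$ some $\zeta_w\in Z$ with $w$ in its support, and let $\zeta$ be their average. Since $\supp\xi\subseteq\supp\zeta$, for small $t$ we can write $\zeta=\xi+_t\zeta'$ with $\zeta'\in Z$. Thus $\sigma(\xi)\le\sigma(\zeta)=\max_w\sigma(\zeta_w)$, and taking infima proves the claim.

By (S1), $\varphi$ is positively homogeneous. With $\lambda_\pm=\varphi(\pm1)$, we obtain
\[
\sigma(\xi)=\max\{\lambda_+\max\supp\xi,\ -\lambda_-\min\supp\xi\},
\]
and $\lambda_+,\lambda_-$ are not both zero. Suppose that both are positive. After a reflection we may assume $\lambda_+\ge\lambda_-$. Put $c=1/\lambda_-$. For $0<s\le1/\lambda_+$, the member $\xi_s$ of $Z$ with support $\{-c,s\}$ has $\sigma(\xi_s)=1$. But $\xi_s^c$ has support $\{-c,0,c+s\}$, so $\sigma(\xi_s^c)=\lambda_+(c+s)$ depends on $s$. This is a contradiction. Hence exactly one of $\lambda_\pm$ is positive, and (2) holds with $\lambda=\lambda_+$ or $\lambda=-\lambda_-$.
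\end{proof}

\subsection{From the Tangent to the Rule}\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Standard rules have distinct tangents and are intrinsic. It remains to find $F^*$, to prove $F\le F^*$, and to prove equality for intrinsic $F$. Step 1 treats rigid rules and Steps 2--5 treat flexible ones.

\emph{Step 1: rigid rules.} Let $F^*=B_{r,\beta}$, with the parameters of Lemma \ref{lem:fixed}. That lemma and rigidity give $\partial F=\partial F^*$ and $F\le F^*$.

Suppose $F$ is intrinsic. In a subdivision of mesh at most $\eps$, each step changes the weight by at most $\eps/c_0$. By rigidity, its length is at least $C_\eps|p-q|$, where $C_\eps\to\infty$ as $\eps\to0$. So $F(p,q;a,b)=\infty$ for $p\ne q$, and subdivisions of finite length keep the weight fixed.

Fix $p$. By (R1), the sizes of the steps tend to $0$ with the mesh. By \eqref{eq:lip}, the convergence in Lemma \ref{lem:fixed} is uniform on $a+b=1$, so $F(p,p;a,b)/F^*(p,p;a,b)\to1$ as $(a,b)\to0$. Using (R2) for $F^*$, a subdivision of $(p,p;a,b)$ of small mesh therefore has length at least $(1-o(1))F^*(p,p;a,b)$. Hence $F=F^*$.

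\emph{Step 2: the tangent of a flexible rule.} Let $F^*$ be $S_\kappa$ or $M_\lambda$, according to the case of Lemma \ref{lem:three}. This rule is flexible, and its map $D^*$ is
\[
\kappa\arccos\sum_i\sqrt{p_iq_i}\qquad\text{or}\qquad\max_i\lambda\log(q_i/p_i).
\]
Expanding at $q_i=p_i(1+tw_i)$ shows that $F^*$ has the same $\sigma$ as $F$. Apply Lemma \ref{lem:diff} to both rules. By compactness,
\begin{equation}\label{eq:DD}
D(\vec x,\vec y)-D^*(\vec x,\vec y)=o(\norm{\vec y-\vec x})
\end{equation}
uniformly on compact subsets of $\Delta_n$.

Write $[p,u,v]$ for the point $(pu,p\bar u,\bar pv,\bar p\bar v)$. Every point of $\Delta_4$ has this form, and the chain rule gives
\begin{equation}\label{eq:four}
D\big([p,u,v],[q,u',v']\big)=F\big(p,q;D(u,u'),D(v,v')\big),
\end{equation}
and likewise for $F^*$. Both $D(\frac12,\frac12+t)$ and $D^*(\frac12,\frac12+t)$ equal $st+o(t)$ as $t\downarrow0$, for the same $s>0$. Take $u=v=\frac12$, $u'=\frac12+a/s$ and $v'=\frac12+b/s$. Then \eqref{eq:lip}, \eqref{eq:DD} and \eqref{eq:four} yield
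\begin{equation}\label{eq:FF}
F(p,q;a,b)-F^*(p,q;a,b)=o(|p-q|+a+b)
\end{equation}
uniformly for $p,q$ in a compact subset of $(0,1)$. In particular $\partial F=\partial F^*$.

\emph{Step 3: the upper bound.} Take the subdivisions that Lemma \ref{lem:standard} provides for $F^*$. By \eqref{eq:FF}, the difference between their $F$--length and their $F^*$--length tends to $0$. Condition (R2) gives $F(p,q;a,b)\le F^*(p,q;a,b)+\eps$ for every $\eps>0$. So $F\le F^*$, and by \eqref{eq:four} also $D\le D^*$ on $\Delta_4$.

\emph{Step 4: equality on the simplex.} From now on $F$ is intrinsic. We first join $\vec x=[p,u,v]$ to $\vec y=[q,u',v']$ by a nearly shortest sequence of small steps. Put $a=D(u,u')$ and $b=D(v,v')$. Choose a subdivision of $(p,q;a,b)$ of mesh at most $\eps$ and length at most $D(\vec x,\vec y)+\eps$. Let $K$ be its number of steps and $\eta=\eps/K$.

A subdivision of $(u,u';0,0)$ gives a sequence from $u$ to $u'$ whose $D$--steps are at most $\eta$ and have sum in $[a,a+\eta]$. For $0<k<K$, let $u_k$ be its first point at which the accumulated sum reaches $a_1+\dots+a_k$. Let $u_0=u$ and $u_K=u'$. Then $D(u_{k-1},u_k)\le a_k+\eta$ for all $k$. Choose $v_k$ in the same way. By \eqref{eq:lip} and \eqref{eq:four}, the sequence $\vec z_k=[p_k,u_k,v_k]$ has $D$--steps at most $3\eps$, with sum at most $D(\vec x,\vec y)+3\eps$.

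This sequence may approach the boundary, where \eqref{eq:DD} does not apply. So fix $\gamma\in(0,1)$ and apply the channel $T\vec z=(1-\gamma)\vec z+\gamma(\frac14,\frac14,\frac14,\frac14)$. This does not increase any $D$--step, and it moves the sequence into a compact subset of $\Delta_4$ independent of $\eps$. By \eqref{eq:DD} and Lemma \ref{lem:dpi}(3), as $\eps\to0$,
\[
D^*(T\vec x,T\vec y)\le\sum_kD^*(T\vec z_{k-1},T\vec z_k)\le(1+o(1))\big(D(\vec x,\vec y)+3\eps\big).
\]
Letting $\eps\to0$ and then $\gamma\to0$ gives $D^*\le D$. Thus $D=D^*$ on $\Delta_4$, and also on $\Delta_2$ (take $u=u'$ and $v=v'$).

By \eqref{eq:four}, $F(p,q;a,b)=F^*(p,q;a,b)$ whenever $a$ and $b$ are values of $D^*$ on $\Delta_2$. For $M_\lambda$ these values fill $[0,\infty)$, and we are done. For $S_\kappa$ they fill $[0,\kappa\pi/2)$.

\emph{Step 5: large arguments in the spherical case.} Rescale so that $\kappa=1$. Take a subdivision of $(p,q;a,b)$ of mesh at most $\eps$ and length at most $F(p,q;a,b)+\eps$. Suppose that some step has $a_k\ge\pi/2$. By monotonicity and Step 4,
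\[
\eps\ge\sup_{a'<\pi/2}S_1(p_{k-1},p_k;a',0)=\arccos\sqrt{\bar p_{k-1}\bar p_k}\ge\arcsin\sqrt{p_k}.
\]
Hence $S_1(p_k,p_k;a,0)\le\arccos(1-2p_k)=2\arcsin\sqrt{p_k}\le2\eps$. In this situation, replace every $a_j$ by $0$ and insert the step $(p_k,p_k;a,0)$ after step $k$. Proceed symmetrically if some $b_k\ge\pi/2$.

The original steps now have both distance arguments below $\pi/2$. So $S_1=F$ on them, and their values have not increased. Condition (R2) for $S_1$ gives $S_1(p,q;a,b)\le F(p,q;a,b)+5\eps$. Therefore $F=S_1$.
\end{proof}

\section{The Free Algebras}\label{sec:examples}

We now compute $d_F$ for every standard rule, which completes the proof of the Main Theorem. Fix a space $(X,d)$. A \emph{representation} of $(\mu,\nu)$ is a pair of expressions
\[
\mu=\sum_{i=1}^np_i\delta_{x_i},\qquad\nu=\sum_{i=1}^nq_i\delta_{y_i},\qquad\vec p,\vec q\in\Delta_n,
\]
in which points may repeat. For a coherent rule $F$, its \emph{cost} is $F(\vec p,\vec q;(d(x_i,y_i))_i)$. Let $C_F(\mu,\nu)$ be the infimum of these costs. Iterating the rule gives $d_F\le C_F$.

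\begin{lemma}\label{lem:onestep}
If $F$ is coherent and $F(p,p;a,a)\le a$ for all $p$ and $a$, then $d_F=C_F$.
\end{lemma}
\begin{proof}
We show that $C_F$ is an admissible distance. It is finite by (R3), it vanishes on the diagonal, and $C_F(\delta_x,\delta_y)\le d(x,y)$. Concatenating representations and using \eqref{eq:chain} and \eqref{eq:lip} shows that it satisfies the rule.

For the triangle inequality, take representations $(p_i,q_i,x_i,y_i)_i$ of $(\mu,\nu)$ and $(q'_j,s_j,y'_j,z_j)_j$ of $(\nu,\omega)$. For each pair $(i,j)$ with $y_i=y'_j$, put
\[
P_{ij}=\frac{p_iq'_j}{\nu(y_i)},\qquad Q_{ij}=\frac{q_iq'_j}{\nu(y_i)},\qquad R_{ij}=\frac{q_is_j}{\nu(y_i)}.
\]
Placed on the points $x_i$, $y_i$ and $z_j$, these weights express $\mu$, $\nu$ and $\omega$. For fixed $i$, the conditional weights of $\vec P$ and $\vec Q$ agree and all distances equal $d(x_i,y_i)$. By the hypothesis and \eqref{eq:chain}, the representation with weights $(\vec P,\vec Q)$ costs no more than the first given one. Grouping by $j$, the one with weights $(\vec Q,\vec R)$ costs no more than the second. By (R1) and (R2), the one with weights $(\vec P,\vec R)$ costs no more than their sum.
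\end{proof}

The lemma applies to $B_{r,1/r}$, $S_\kappa$ and $M_\lambda$.

\subsection{The Wasserstein distances}

For $F=B_{r,1/r}$, a representation of finite cost has $\vec p=\vec q$, so it describes a coupling of $\mu$ and $\nu$. Its cost is the $L^r$ norm of $d$ under that coupling. Lemma \ref{lem:onestep} thus recovers the known result $d_F=W_r$ \cite{MPP16,MPP18,Mio25}.

If $\beta>1/r$, every $B_{r,\beta}$--algebra satisfies
\[
d(x,y)=d(x+_{1/2}x,\ y+_{1/2}y)\le2^{1/r-\beta}d(x,y),
\]
so its distance is zero.

\subsection{Branched transport}

If $\beta<1/r$, moving two equal masses together is cheaper than moving them separately. A \emph{network} from $\mu$ to $\nu$ is a finite family of edges $x_e\to y_e$ in $X$, with weights $w_e>0$, such that $\sum_ew_e(\delta_{y_e}-\delta_{x_e})=\nu-\mu$. The branched transport distance of Gilbert and Xia \cite{Gil67,Xia03} is
\[
G_\beta(\mu,\nu)=\inf\sum_ew_e^\beta\,d(x_e,y_e),
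\]
where the infimum is over all such networks. Call $X$ \emph{geodesic} if for all $x,y$ and $t\in[0,1]$ there is $z$ with $d(x,z)=t\,d(x,y)$ and $d(z,y)=(1-t)\,d(x,y)$.

\begin{theorem}\label{thm:branched}
Let $F=B_{r,\beta}$ with $0\le\beta<1/r$. Then $d_F\ge W_r$, and:
\begin{enumerate}
\item if $r=1$, then $d_F=G_\beta$;
\item for any $r$, if $X$ is geodesic, then $d_F(\mu,\nu)$ is the infimum of $\sum_kC_F(\mu_{k-1},\mu_k)$ over finite sequences from $\mu$ to $\nu$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $F\ge B_{r,1/r}$, the distance $W_r$ is admissible for $F$.

(1) Taking unions of networks shows that $G_\beta$ is a distance. Scaling two networks by $p$ and $\bar p$ before taking their union shows that it satisfies the rule. A single edge gives $G_\beta(\delta_x,\delta_y)\le d(x,y)$. So $G_\beta\le d_F$.

Conversely, take a network. Subtracting the least weight along a directed cycle deletes an edge without raising the cost, so we may assume there are no such cycles. Starting from $\mu$, visit the vertices in topological order and send mass along their outgoing edges, one edge at a time. When $x$ is visited, it holds $\mu(x)$ plus its inflow, which equals $\nu(x)$ plus its outflow. So every stage is a probability distribution and the last is $\nu$. An edge $x\to y$ of weight $w$ changes some $w\delta_x+\bar w\omega$ into $w\delta_y+\bar w\omega$, at $d_F$--distance at most $w^\beta d(x,y)$. Summing gives $d_F\le G_\beta$.

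(2) The stated infimum is a distance lying between $d_F$ and $C_F$, so it suffices to show that it satisfies the rule. Call a representation with $\vec p=\vec q$ a \emph{move}. Advancing all its atoms by the same fraction cuts a move into two, dividing its cost in any prescribed ratio. Given two sequences of moves with total costs $a$ and $b$, we can therefore refine them, and pad them with trivial moves, so that their $k$th moves cost $t_ka$ and $t_kb$, where $\sum t_k=1$. Performing them together with weights $p$ and $\bar p$ costs $\sum_kF(p,p;t_ka,t_kb)=F(p,p;a,b)$.
\end{proof}

Item (2) describes $d_F$ as a least action, in which atoms of masses $m_i$ and speeds $v_i$ cost $\norm{(m_i^\beta v_i)_i}_r$ per unit of time. For $r=1$, such a description of branched transport is given in \cite{BBS11}.

\subsection{The spherical Hellinger--Kantorovich distance}

A \emph{semi-coupling} of $\mu$ and $\nu$ is a pair of nonnegative functions $\gamma_0,\gamma_1$ on $\supp\mu\times\supp\nu$ such that $\gamma_0$ has first marginal $\mu$ and $\gamma_1$ has second marginal $\nu$. Put
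\[
H_\kappa(\mu,\nu)=\max_{\gamma_0,\gamma_1}\sum_{x,y}\sqrt{\gamma_0(x,y)\gamma_1(x,y)}\,\cos\min\{d(x,y)/\kappa,\ \pi/2\}.
\]
For a metric $d$, the Hellinger--Kantorovich (or Wasserstein--Fisher--Rao) distance is $\kappa\sqrt{2-2H_\kappa}$, up to normalisation \cite{LMS18,CPSV18}. Its spherical version on probability distributions is $\kappa\arccos H_\kappa$ \cite{LM19}.

\begin{theorem}\label{thm:hk}
For $F=S_\kappa$ we have $d_F=\kappa\arccos H_\kappa$.
\end{theorem}
\begin{proof}
Rescale so that $\kappa=1$. By Lemma \ref{lem:onestep}, $\cos d_F(\mu,\nu)$ is the supremum of $\sum_i\sqrt{p_iq_i}\,\cs d(x_i,y_i)$ over representations. Given a representation, add up the weights of equal pairs $(x_i,y_i)$ to obtain a semi-coupling. Since $\cos\min\{t,\pi/2\}=\max\{\cs t,0\}$, the Cauchy--Schwarz inequality bounds the sum by $H_1(\mu,\nu)$.

Conversely, take an optimal semi-coupling. List each pair with $d(x,y)\le\pi/2$ once, with weights $(\gamma_0(x,y),\gamma_1(x,y))$. List each other pair twice, with weights $(\gamma_0(x,y),0)$ and $(0,\gamma_1(x,y))$. This list has value $H_1(\mu,\nu)$. To make its weights positive, mix in a small multiple of the product coupling, divided equally between repeated pairs. This yields representations whose values tend to $H_1(\mu,\nu)$.
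\end{proof}

\subsection{The multiplicative Kantorovich distance}

Write $\mu(g)=\sum_x\mu(x)g(x)$, and define
\[
K_\lambda(\mu,\nu)=\sup_f\ \lambda\log\frac{\nu(e^{f/\lambda})}{\mu(e^{f/\lambda})},
\]
where $f:X\to\R$ ranges over the functions with $f(y)-f(x)\le d(x,y)$ for all $x,y$. For a metric $d$, the symmetrisation $\max\{K_1(\mu,\nu),K_1(\nu,\mu)\}$ is the multiplicative Kantorovich distance introduced in \cite{CGPX14} to verify differential privacy.

\begin{theorem}\label{thm:mult}
For $F=M_\lambda$ we have $d_F=K_\lambda$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:onestep}, we must show $C_F=K_\lambda$. Reversing $d$ and exchanging $\mu$ with $\nu$ replaces $\lambda$ by $-\lambda$ on both sides. After rescaling, we may thus assume $\lambda=1$.

A representation of cost $t$ satisfies $q_ie^{d(x_i,y_i)}\le e^tp_i$ for all $i$. For every $f$ as above,
\[
\nu(e^f)\le\sum_iq_ie^{d(x_i,y_i)}e^{f(x_i)}\le e^t\mu(e^f).
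\]
Hence $K_1\le C_F$.

For the converse, let $\gamma\ge0$ range over the functions on $\supp\mu\times\supp\nu$ with second marginal $\nu$. Let $g\ge0$ range over the functions on $\supp\mu$ with $\mu(g)=1$. Put
\[
R_\gamma(x)=\frac1{\mu(x)}\sum_y\gamma(x,y)e^{d(x,y)},\qquad h_g(z)=\min_{x\in\supp\mu}g(x)e^{d(x,z)}.
\]
The minimax theorem for the bilinear form $\sum_{x,y}\gamma(x,y)g(x)e^{d(x,y)}$ gives
\[
v:=\min_\gamma\max_xR_\gamma(x)=\max_g\nu(h_g).
\]
The choice $g=1$ shows $v\ge1$, so an optimal $g$ has no zero. Then $f=\log h_g$ satisfies $f(y)-f(x)\le d(x,y)$, and $h_g\le g$ on $\supp\mu$. Hence $K_1(\mu,\nu)\ge\log v$.

On the other hand, a strictly positive $\gamma$ gives the representation with weights $q_{xy}=\gamma(x,y)$ and $p_{xy}=\gamma(x,y)e^{d(x,y)}/R_\gamma(x)$. Its cost is $\log\max_xR_\gamma(x)$. Strictly positive $\gamma$ are dense, so $C_F(\mu,\nu)\le\log v$.
\end{proof}

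\section{Conclusion}

We have classified the coherent intrinsic rules for probabilistic choice, described every coherent rule to first order, and computed the free algebras of the rules in the list. Classical, branched and unbalanced optimal transport, together with the distance of differential privacy, come from the solutions of one associativity equation.

The result concerns rules of the form \eqref{eq:rule}, and does not characterise all term monads. In particular it does not cover the \L ukaszyk--Karmowski rule of \cite{MSV22}, which has premises relating $x$ to $y'$ and $y$ to $x'$, and allows nonzero self-distances. It would be interesting to find the right notion of coherence for such rules.

We also leave open a full description of the coherent rules with a given tangent. A related question concerns the liftings of Lemma \ref{lem:conditioning}. By Proposition \ref{prop:free} and Theorem \ref{thm:main}, on spaces with finite distances each is bounded above by the distance $d_{F^*}$ of its standard rule. One would like a categorical condition that forces equality.

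\section{Appendix}

\subsection{Proof of Lemma \ref{lem:conditioning}}

Take $x,x'\in X$ at distance $a$ and $y,y'\in Y$ at distance $b$. Define $F(p,q;a,b)$ as the distance from $\delta_x+_p\delta_y$ to $\delta_{x'}+_q\delta_{y'}$ in $L(X\sqcup Y)$. Since $L$ preserves isometric embeddings, this depends only on $p,q,a,b$.

Functoriality makes $F$ nondecreasing, and the rest of (R1) holds because $L(X\sqcup Y)$ is an extended metric space. For (R2), apply the triangle inequality with three points at distances $a$, $a'$, $a+a'$ in $X$, and similarly in $Y$. Condition (R3) follows from the hypothesis on the maps $\mu\mapsto\mu+_p\nu$.

Conditioning has the nonexpansive left inverse
\[
L(LX\sqcup LY)\to LL(X\sqcup Y)\to L(X\sqcup Y),
\]
given by the two inclusions followed by the multiplication. So conditioning preserves distances, which is the stated equation. Applying $L$ to the codiagonal $X\sqcup X\to X$ gives the stated inequality.

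It remains to prove coherence. Let $c(a)$ be the distance from $\delta_x$ to $\delta_{x'}$ when $d(x,x')=a$. The unit of $LX$ has a nonexpansive left inverse, so $c\circ c=c$. The stated equation for Dirac distributions gives $F(p,q;a,b)=F(p,q;c(a),c(b))$. Hence $F$ is unchanged when $c$ is applied to just one of its distance arguments. It follows that the two bracketings of three triples both compute, after normalising the weights, the distance from $\sum p_i\delta_{x_i}$ to $\sum q_i\delta_{x'_i}$ in $L(X_1\sqcup X_2\sqcup X_3)$. So $\oplus$ is associative. It is commutative because $X\sqcup Y\cong Y\sqcup X$. \qed

\subsection{Proof of Lemma \ref{lem:standard}}

\paragraph{Step 1: the standard maps are coherent rules.}
Conditions (R1)--(R3) are immediate for $B_{r,\beta}$. They are also immediate for $M_\lambda$, once we note that one of $\lambda\log(q/p)$ and $\lambda\log(\bar q/\bar p)$ is positive when $p\ne q$. For $S_\kappa$, condition (R1) follows from the Cauchy--Schwarz inequality and (R2) from Proposition \ref{prop:join}. Condition (R3) follows from (R2) and the bounds $S_\kappa(p,p;a,0)\le a$ and $S_\kappa(p,p;0,b)\le b$.

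For coherence we may assume that all $a_i$ are finite. Under $\oplus$, the quantities $\sqrt{pq}\,\cs(a/\kappa)$ are added in the case of $S_\kappa$, and the quantities $a+\lambda\log(q/p)$ are combined by maximum in the case of $M_\lambda$. In the case of $B_{r,\beta}$, the result is finite exactly when all ratios $q_i/p_i$ agree, and then the quantities $p^\beta a$ are combined by $\ell_r$ sum. None of these descriptions depends on order or bracketing.

\paragraph{Step 2: subdivisions.}
We construct piecewise smooth paths $(p_t,x_t,y_t)$ from $(p,0,0)$ to $(q,a,b)$, with $0<p_t<1$ and with $x_t,y_t$ nondecreasing, such that sampling them finely gives subdivisions of the required length. The conditions on weights and sizes are then automatic. The mesh tends to $0$ by uniform continuity, so $G$ is intrinsic.

For $B_{r,\beta}$ take the straight line. For $M_\lambda$ take the straight line in the coordinates $(\log(p_t/\bar p_t),x_t,y_t)$. The difference between the two entries of the maximum is linear in the increments of these coordinates. So the same entry is maximal on every step, and its values add up to $M_\lambda(p,q;a,b)$.

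For $S_\kappa$, assume $\kappa=1$ and map $(p,x,y)$ to the point $(\sqrt p\,e^{ix},\sqrt{\bar p}\,e^{iy})$ of the unit sphere in $\mathbb C^2$. On a step with $a_k,b_k\le\pi$, the value of $S_1$ is the spherical distance between the images of its endpoints. It therefore suffices to find a path whose image has length at most $S_1(p,q;a,b)+\eps$.
\begin{itemize}
\item Suppose $a,b<\pi$. Along the segment from $(\sqrt p,\sqrt{\bar p})$ to $(\sqrt q\,e^{ia},\sqrt{\bar q}\,e^{ib})$, neither coordinate vanishes, and their arguments increase from $0$ to $a$ and from $0$ to $b$. Its radial projection is an arc of length $S_1(p,q;a,b)$.
\item Suppose $a<\pi\le b$; the case $b<\pi\le a$ is symmetric. Use the preceding path for $(a,b')$, with $b'<\pi$ close to $\pi$. The first coordinate of the segment avoids $0$ and does not depend on $b'$, while the second passes arbitrarily close to $0$. So $\bar p_t$ is arbitrarily small at some time $t$. At that time increase $y$ by $b-b'$, which adds length $\sqrt{\bar p_t}\,(b-b')$.
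\item Suppose $a,b\ge\pi$. Write $p=\sin^2\theta$ and $q=\sin^2\theta'$ with $\theta,\theta'\in(0,\pi/2)$, so that $S_1(p,q;a,b)=\pi-|\theta-\theta'|$. If $\theta\le\theta'$, lower the angle almost to $0$ and increase $x$ by $a$. Then raise the angle almost to $\pi/2$, increase $y$ by $b$, and lower the angle to $\theta'$. The length tends to $\pi-(\theta'-\theta)$. If $\theta>\theta'$, visit the two ends in the opposite order. \qed
\end{itemize}

\end{document}
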